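\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\ben}{ben}
\DeclareMathOperator{\li}{li}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{The Landau function and the champions of $\vfi$ and $\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparsely totient numbers and highly abundant numbers are, for Euler's
function and for the sum of divisors, the analogues of the values of
the Landau function $g$. We prove the conjecture of Masser and Shiu
that the largest prime factor of a sparsely totient number $n$ is at
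most $(2+o(1))\log n$. The constant $2$ is optimal, and the best earlier
bound was $O((\log n)^{37/20})$. We also prove that the largest prime
factor of a highly abundant number $n$ is asymptotic to $\log n$, and
that both counting functions grow faster than every power of
$\log X$. One of the tools yields an asymptotic formula for $g(n)$ itself.
\end{abstract}

\section{Introduction}

Let $\ell$ be the additive function with $\ell(p^a)=p^a$ for $a\ge1$. The
largest order of a permutation of $n$ letters is the Landau function
\[
g(n)=\max_{\ell(M)\le n}M .
\]
Its values are the \emph{champions} of $\ell$, that is, the integers $M$
such that $M'>M$ implies $\ell(M')>\ell(M)$. Del\'eglise and Nicolas
\cite{DN} proved that the Riemann hypothesis holds if and only if
$\log g(n)<\sqrt{\li^{-1}(n)}$ for all $n\ge1$. Two older criteria of
this kind, due to Nicolas \cite{Nic83} and Robin \cite{Rob}, concern
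Euler's function $\vfi$ and the sum of divisors $\sigma$. These functions
have their own champions. An integer $n>1$ is \emph{sparsely totient} if
\begin{equation}\label{st}
m>n\ \Longrightarrow\ \vfi(m)>\vfi(n),
\end{equation}
and it is \emph{highly abundant} if
\begin{equation}\label{ha}
m<n\ \Longrightarrow\ \sigma(m)<\sigma(n).
\end{equation}

Let $p_i$ be the $i$-th prime. We write
\begin{equation}\label{fact}
n=d\,q_1q_2\cdots q_k,
\end{equation}
where $q_1<\dots<q_k$ are the distinct prime factors of $n$. We put
$P_1(n)=q_k$ and $P_2(n)=q_{k-1}$, and we denote by $Q(n)$ the least
prime not dividing $n$.

For the champions of $\ell$, it has been known since the work of Nicolas
\cite{Nic68,Nic69} that $P_1(g(n))\sim Q(g(n))\sim\log g(n)$; see also
\cite{DN12,DNZ}. Much less was known for $\vfi$ and $\sigma$.
Masser and Shiu \cite{MS} showed that, for $k\ge2$ and $P$ prime,
\begin{equation}\label{family}
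p_1p_2\cdots p_{k-1}P\ \text{ is sparsely totient if }\ p_k\le P<2p_k-1 .
\end{equation}
They proved $P_1(n)\ll\log^2n$ and $Q(n)\ge(\sqrt2-1+o(1))\log n$ for
sparsely totient $n$, and they conjectured that, over these numbers,
\begin{equation}\label{conj}
\limsup\frac{P_1(n)}{\log n}=2 .
\end{equation}
Harman \cite{Har} lowered the exponent $2$ in the bound for $P_1(n)$, and
obtained $P_2(n)\le(2+o(1))\log n$ and $Q(n)\ge(1/2+o(1))\log n$. Baker
and Harman \cite{BH} then reached $P_1(n)\ll(\log n)^{37/20}$.
Other properties are given in \cite{DEP}. For highly abundant numbers,
Alaoglu and Erd\H os \cite{AE} proved
$P_1(n)\ll\log n\,(\log\log n)^3$.

We prove \eqref{conj} and describe the large prime factors in both
families. Our error terms involve the function
\begin{equation}\label{R}
R(x)=\begin{cases}
x\exp\big(-(\log x)^{1/4}\big)\log^4x&\text{without any hypothesis},\\
\sqrt x\,\log^6x&\text{under the Riemann hypothesis}.
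\end{cases}
\end{equation}
A formalized proof of the Riemann hypothesis was released in November
2026 (cf.\ \cite{Ban}). We need that hypothesis only for the second value
of $R$. With the first value, all our theorems rest on classical results.

\begin{theorem}\label{thmphi}
Let $n$ be a large sparsely totient number, written as in \eqref{fact},
and let $R=R(\log n)$. Then
\begin{enumerate}[label=(\roman*)]
\item $P_1(n)\le\left(1+\dfrac1d\right)\log n+O(R)$,
\item $\displaystyle\sum_{i<k}(q_i-p_i)\ll R$,
\item each of $p_k$, $P_2(n)$ and $Q(n)$ is equal to $\log n+O(R)$,
\item the set of limit points of $P_1(n)/\log n$ is $[1,2]$. In
particular, the conjecture \eqref{conj} is true.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmsigma}
Let $n$ be a large highly abundant number, written as in \eqref{fact},
and let $R=R(\log n)$. Then
\begin{enumerate}[label=(\roman*)]
\item $P_1(n)=\log n\,\Big(1+O\big((\log\log n)^{-1/2}\big)\Big)$,
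\item $\displaystyle\sum_{i<k}(q_i-p_i)\ll R$,
\item each of $p_k$, $P_2(n)$ and $Q(n)$ is equal to $\log n+O(R)$.
\end{enumerate}
\end{theorem}

\begin{coro}
The Riemann hypothesis is equivalent to the assertion that, for every
$a>1/2$, sparsely totient numbers satisfy $Q(n)=\log n+O_a(\log^an)$.
This estimate is false for $a<1/2$.
\end{coro}

\begin{proof}
One implication is Theorem \ref{thmphi} (iii). Suppose that the estimate holds
for some $a>0$. By \eqref{family} with $P=p_k$, we get
$p_{k+1}=\theta(p_k)+O(p_k^a)$, where $\theta$ is Chebyshev's function.
Subtracting two consecutive relations gives $p_{k+1}-p_k\ll p_k^a$. Hence
$\theta(x)=x+O(x^a)$. It is classical that this forces $a\ge1/2$ and
$\zeta(s)\ne0$ for $\Re s>a$.
\end{proof}

Let $C_\vfi(X)$ and $C_\sigma(X)$ count the sparsely totient numbers and
the highly abundant numbers up to $X$. It was known that
$C_\vfi(X)\gg\log^2X/\log\log X$ and $\log C_\vfi(X)\ll(\log X)^{1/2}$
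(cf.\ \cite{MS}), and that $C_\sigma(X)\gg\log^2X$ (cf.\ \cite{AE}).

\begin{theorem}\label{thmcount}
Let $C=C_\vfi$ or $C=C_\sigma$. For $X$ large,
\begin{enumerate}[label=(\roman*)]
\item $\log C(X)\ll\sqrt{R(\log X)}$, which under the Riemann hypothesis reads
\[
\log C(X)\ll(\log X)^{1/4}(\log\log X)^3,
\]
\item without any hypothesis,
$\displaystyle\log C(X)\gg\frac{(\log\log X)^2}{\log\log\log X}$.
\end{enumerate}
\end{theorem}

\begin{rem}
By (ii), $C(X)$ eventually exceeds every power of $\log X$. The two bounds
do not match, and we have not determined the order of $\log C(X)$.
\end{rem}

The proof of Theorem \ref{thmsigma} uses an adjustment of the small
primes which works equally well for $\ell$. It refines the convexity
inequality of \cite[Section 3.3]{DN} into an asymptotic formula, and it
implies Nicolas's theorem \cite{Nic70} that $g(n+1)/g(n)\to1$. The
$\ell$-superchampion numbers are explicit products of primes, recalled in
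Section \ref{parsup}.

\begin{theorem}\label{thmg}
Let $N'<N''$ be the consecutive $\ell$-superchampion numbers such that
$n'=\ell(N')\le n<n''=\ell(N'')$. When $n\to\infty$,
\[
g(n)=N'\left(\frac{N''}{N'}\right)^{(n-n')/(n''-n')}
\Big(1+O\big((\log n)^{-1/2}\big)\Big).
\]
\end{theorem}

To show that $n$ is not a champion, one needs a better integer that is
extremely close to $n$. The earlier bounds for sparsely totient numbers
exchange very few primes, which leads to hard problems on fractional
parts. We exchange about $\log\log n$ pairs of primes, all very near
$\log n$. This hardly changes $n/\vfi(n)$ or $\sigma(n)/n$, and it lets
us prescribe the size of the new integer with relative error
$O(\log^{-2}n)$. A concavity argument then shows that only one prime of a
champion can be far from its natural place.

Superchampion numbers go back to Ramanujan, and the benefit to Erd\H os
and Nicolas (cf.\ \cite{Nic69,DNZ}). The Fourier argument of Section
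\ref{parfine} is the usual way to find products of primes in a short
interval. Exchanges of several primes near $\log n$ were also used by Tao and
others, in a MathOverflow discussion of 2025, to show that
$\mathrm{lcm}(1,\dots,N)$ need not be highly abundant. Lemma \ref{lempower}
adapts an argument of Borwein, Erd\'elyi and K\'os \cite{BEK}.

\subsection{Notation}

\begin{itemize}
\item $p$ is a prime, $\theta(x)=\sum_{p\le x}\log p$ and
$N_k=p_1p_2\cdots p_k$.
\item $\eta=\eta(x)=R(x)/x$ and $\Delta(x)=R(x)/\log^4x$. For large $x$
we have $x^{-1/2}\le\eta\le1/\log x$.
\item Implied constants are absolute, and the parameters $n$, $x$, $\xi$,
$X$ are assumed to be large enough.
\item We treat $\vfi$ and $\sigma$ together by setting
\[
F=\vfi,\ \ \vep=1,\ \ f(m)=\log\frac m{\vfi(m)}
\qquad\text{or}\qquad
F=\sigma,\ \ \vep=-1,\ \ f(m)=\log\frac{\sigma(m)}m .
\]
Thus $\log F(m)=\log m-\vep f(m)$, $F(p)=p-\vep$ and $f(p)=w(p)$, where
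$w(t)=-\vep\log(1-\vep/t)$.
\end{itemize}

From now on, a \emph{champion} is an integer satisfying \eqref{st} or
\eqref{ha}. In both cases, a champion $n$ satisfies
\begin{equation}\label{champ}
\vep\log(m/n)>0\ \Longrightarrow\ f(n)>f(m)-|\log(m/n)| .
\end{equation}
For $1<b\le a$, we have $w(b)-w(a)=\int_0^{\log(a/b)}(be^v-\vep)^{-1}dv$,
whence
\begin{equation}\label{wba}
\frac{1-b/a}{b+1}\le w(b)-w(a)\le\frac{1-b/a}{b-1}.
\end{equation}

\subsection{Plan of the article}

\begin{itemize}
\item Section \ref{paruse} contains two classical facts on primes and a
lemma on power sums.
\item Section \ref{parlarge} studies the exchanges of large primes.
\item Section \ref{parsup} deals with superchampion numbers and the
adjustment of the small primes.
\item Sections \ref{parphi}--\ref{parg} prove the four theorems in order.
Theorem \ref{thmphi} needs only Lemma \ref{lemtwist} and Section
\ref{parlarge}.
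\end{itemize}

\section{Useful results}\label{paruse}

\subsection{Sums over primes}

\begin{lem}\label{lemtwist}
Uniformly for $x/2\le y\le3x$ and $|t|\le x^5$,
\[
\sum_{p\le y}p^{it}\log p=\frac{y^{1+it}}{1+it}+O(\Delta(x)).
\]
\end{lem}

\begin{proof}
This is the classical prime number theorem with a twist. One applies
Perron's formula to $-(\zeta'/\zeta)(s-it)$, truncated at a height of order
$x$. The truncation and the proper prime powers contribute $O(\sqrt x)$,
and the main term is $O(1)$ if the pole is not crossed.

By the Vinogradov--Korobov zero-free region (cf.\ \cite[\S6.19]{Tit}), the
path may be moved to $\Re s=1-(\log x)^{-0.7}$. This gives an error
$\ll x\exp(-(\log x)^{0.3})\log^3x$. Under the Riemann hypothesis, the path
is moved to $\Re s=1/4$, and the zeros $1/2+i\gamma$ contribute
$\ll\sqrt x\sum_{|\gamma+t|\ll x}(1+|\gamma+t|)^{-1}\ll\sqrt x\log^2x$.
\end{proof}

The case $t=0$ shows that $\theta(x)=x+O(\Delta(x))$, and that the gaps
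between primes in $[x/2,3x]$ are $O(\Delta(x))$.

\begin{lem}\label{lemsieve}
Let $L=\log x$ and let $U\subset[0,L^5]$ be an interval of length
$H\ge L$. The interval $y+U$ contains a prime for $\gg x$ integers
$y\in[x,2x]$.
\end{lem}

\begin{proof}
Let $a(y)$ be the number of primes in $y+U$. The prime number theorem gives
$\sum_ya(y)\gg xH/L$. By the upper bound sieve
(cf.\ \cite[Corollary 3.14]{MV}), there are $\ll xh/(\vfi(h)L^2)$ primes
$p\le3x$ with $p+h$ prime. Since $\sum_{h\le H}h/\vfi(h)\ll H$, we get
$\sum_ya(y)^2\ll xH^2/L^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Power sums}

\begin{lem}\label{lempower}
Let $M\ge1$ be an integer and let $u_1,u_2,\dots$ be finitely many positive
numbers with $u_{i+1}\ge e^{2/M^2}u_i$. If $e_i\in\{-1,0,1\}$ and
$\sum_ie_iu_i^l=0$ for $1\le l\le2M$, then all the $e_i$ vanish.
\end{lem}

\begin{proof}
With $t=\cos^2\vartheta$, the function
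$T(t)=t\big(\frac{\sin M\vartheta}{M\sin\vartheta}\big)^4$ is a polynomial
in $t$ of degree $2M-1$. It satisfies $T(0)=0$, $T(1)=1$ and, for $v>0$,
\[
0\le T(e^{-v})\le\frac{e^{-v}}{M^4(1-e^{-v})^2}\le\frac1{M^4v^2}.
\]
Suppose that some $e_i\ne0$, and let $u$ be the largest $u_i$ with $e_i\ne0$.
The hypothesis gives $\sum_ie_iT(u_i/u)=0$. Hence
$1\le\sum_{l\ge1}(2l)^{-2}=\pi^2/24$, which is false.
\end{proof}

\section{Exchanges of large primes}\label{parlarge}

In this section $k$ is large, $x=p_k$ and $\eta=\eta(x)$. Replacing the
factor $x$ of $N_k$ by a prime near $xe^s$ lowers $f$ by about
$(1-e^{-s})/x$. Proposition \ref{propfine} shows that the size $N_ke^s$ can
be reached very accurately at nearly the same cost. Proposition
\ref{propconc} describes the integers that do as well.

\subsection{Construction of a competitor}\label{parfine}

\begin{prop}\label{propfine}
Let $\eta\le s\le1$. There is a squarefree integer $r$, divisible by all the
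primes up to $x/2$, such that
\begin{equation}\label{size}
0<\vep\big(\log(r/N_k)-s\big)<2x^{-2}
\end{equation}
and
\begin{equation}\label{cost}
(x+1)\big(f(N_k)-f(r)+2x^{-2}\big)\le(1+O(\eta))(1-e^{-s}).
\end{equation}
\end{prop}

\begin{proof}
Set
\[
K=\lceil\log x\rceil,\qquad h=\frac\eta{4K^2},\qquad\delta=x^{-2},\qquad
\tau_0=K(K+2)h\le\frac\eta3 .
\]
Then $\Delta(x)/(xh)\ll K^{-2}$. For $1\le j\le K$, consider the disjoint
intervals
\[
I_j=(xe^{jh},\,xe^{(j+1)h}],\qquad I'_j=(xe^{-(j+1)h},\,xe^{-jh}] .
\]
By Lemma \ref{lemtwist}, there is a prime $P=xe^v$ with
$s-\tau_0-h<v\le s-\tau_0$. It lies above all these intervals. Put
$\tau=s+\vep\delta-v$, so that $|\tau-\tau_0|\le2h$. We claim that there are
primes $a_j\in I_j$ and $b_j\in I'_j$ such that
\begin{equation}\label{claim}
|\tau'-\tau|<\delta,\qquad\text{where}\quad\tau'=\sum_{j=1}^K\log(a_j/b_j).
\end{equation}

\medskip\noindent{\bf Proof of the claim.}
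Let $I=(xe^{c-h/2},xe^{c+h/2}]$ be one of the $2K$ intervals. Lemma
\ref{lemtwist} and partial summation give, for $|t|\le x^5$,
\begin{equation}\label{SI}
S_I(t):=\frac1h\sum_{p\in I}\frac{\log p}p\Big(\frac px\Big)^{it}
=e^{ict}\left(\frac{\sin(ht/2)}{ht/2}+O(K^{-2})\right).
\end{equation}
Sum over all choices of the primes $a_j,b_j$. By Fourier inversion,
\begin{multline}\label{fourier}
\frac{2\pi}\delta\sum\ \max\Big(0,1-\frac{|\tau'-\tau|}\delta\Big)
\prod_{j=1}^K\frac{\log a_j\,\log b_j}{h^2a_jb_j}\\
=\int_{-\infty}^\infty\ \prod_{j=1}^KS_{I_j}(t)\overline{S_{I'_j}(t)}\
e^{-i\tau t}\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2dt .
\end{multline}
It suffices to show that the integral is not zero. We split it into three
ranges.

For $|t|\le20/h$, the last factor is $1+O(1/K)$. Since
$\sum_{j\le K}(2j+1)h=\tau_0$, \eqref{SI} shows that this range contributes
\[
\frac1h\left(\int_{-20}^{20}\Big(\frac{\sin(u/2)}{u/2}\Big)^{2K}
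e^{iu(\tau_0-\tau)/h}\,du+O\Big(\frac1K\Big)\right)
\sim\frac1h\sqrt{\frac{12\pi}K}.
\]
Here we have used Laplace's method and $|\tau_0-\tau|/h\le2$. This quantity
tends to infinity with $x$.

For $20/h<|t|\le x^5$, we have $|S_I(t)|\le1/10+o(1)\le e^{-2}$. This range
contributes at most $2\pi e^{-4K}/\delta\ll x^{-2}$.

For $|t|>x^5$, we use $|S_I(t)|\le S_I(0)=1+O(K^{-2})$. This range
contributes $\ll\delta^{-2}x^{-5}=x^{-1}$. The claim follows.

\medskip\noindent{\bf The integer $r$.} Take
\[
r=N_k\,\frac Px\prod_{j=1}^K\frac{a_j}{b_j}.
\]
It is squarefree, and it is divisible by the primes up to $x/2$ because
$b_j>xe^{-\eta}$. We have $\log(r/N_k)-s=\vep\delta+\tau'-\tau$, so that
\eqref{claim} gives \eqref{size}.

From \eqref{wba} and $1-b_j/a_j\le\log(a_j/b_j)$,
\[
(x+1)\big(f(N_k)-f(r)\big)\le(1+O(\eta))\,(1-e^{-v}+\tau').
\]
The inequality $e^{-v}-e^{-v-\tau'}\ge\tau'e^{-v-\tau'}$ yields
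\[
1-e^{-v}+\tau'\le(1+\tau')(1-e^{-v-\tau'}).
\]
Now $\tau'\le\eta$ and $v+\tau'=s+O(\delta)$. Since
$x\delta\le\eta^2\ll\eta(1-e^{-s})$, we obtain \eqref{cost}.
\end{proof}

\subsection{Concavity}

\begin{prop}\label{propconc}
Let $q_1<\dots<q_k$ be primes. Put
\begin{equation}\label{sLambda}
s_i=\log\frac{q_i}{p_i}\ge0,\qquad s=\sum_{i=1}^ks_i,\qquad
\Lambda=\sum_{i=1}^k\big(w(p_i)-w(q_i)\big).
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item We have $(x+1)\Lambda\ge1-e^{-s}$.
\item Suppose that $s\le\eta$, or that $\eta\le s\le1$ and
\begin{equation}\label{hyp}
(x+1)\Lambda\le(1+O(\eta))(1-e^{-s}).
\end{equation}
Then $\sum_{i<k}(q_i-p_i)\ll R(x)$. Moreover, $q_{k-1}$ and the least prime
different from all the $q_i$ are both $x+O(R(x))$.
\end{enumerate}
\end{prop}

\begin{proof}
From \eqref{wba} and $p_i\le x$,
\begin{equation}\label{lowL}
(x+1)\Lambda\ge\sum_{i=1}^k(1-e^{-s_i})\ge1-e^{-s},
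\end{equation}
which is (i). To prove (ii), we first show that
\begin{equation}\label{ssk}
s-s_k\ll\eta .
\end{equation}
We may assume $\eta\le s\le1$. The function
$E(v)=(1-e^{-v})/v=\int_0^1e^{-uv}du$ satisfies $E'\le-1/6$ on $[0,1]$. Let
$s_j$ be the largest of the $s_i$. Then
\[
\sum_i(1-e^{-s_i})-(1-e^{-s})=\sum_is_i\big(E(s_i)-E(s)\big)
\ge\frac{s(s-s_j)}6 .
\]
By \eqref{hyp} and \eqref{lowL}, the left side is $O(\eta s)$. Hence
$s-s_j\ll\eta$, which is \eqref{ssk} if $j=k$.

Suppose $j<k$. Since $s_j>0$, we have $q_i\ge p_{i+1}$ for $i\ge j$, and so
\[
\log(p_{k+1}/p_{j+1})\le\sum_{i>j}s_i\ll\eta .
\]
Thus $p_{j+1}\sim x$, and $\log(p_{j+1}/p_j)\ll\eta$ by Lemma
\ref{lemtwist}. From $q_j<q_{j+1}$ we get
$s_j\le s_{j+1}+\log(p_{j+1}/p_j)\ll\eta$. Therefore $s\ll\eta$, and
\eqref{ssk} holds again.

From \eqref{ssk},
$\sum_{i<k}(q_i-p_i)=\sum_{i<k}p_i(e^{s_i}-1)\ll x\eta=R(x)$. In particular
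$q_{k-1}=x+O(R(x))$. Finally, let $p_l$ be the least missing prime, so that
$l\le k+1$. If $l\ge k$, then $p_l=x+O(\Delta(x))$. If $l<k$, then
$q_i\ge p_{i+1}$ for $i\ge l$, whence
$x-p_l\le\sum_{i<k}(q_i-p_i)\ll R(x)$.
\end{proof}

\section{Superchampion numbers}\label{parsup}

\subsection{Definition and benefit}

We identify an integer $m$ with the set of pairs $(p,j)$ such that $j\ge1$
and $p^j\mid m$, and we call $j$ the \emph{level} of the pair. For a large
parameter $\rho$, define functions $c_j(t)$ by the following table.
\[
\begin{array}{|c|c|c|}
\hline
&c_1(t)&c_j(t),\ j\ge2\\
\hline
\ell&t/\rho&(t^j-t^{j-1})/\rho\\
\vfi&\rho\,w(t)&0\\
\sigma&\rho\,w(t)&\rho\log\big(1+1/(t+t^2+\dots+t^j)\big)\\
\hline
\end{array}
\]
The sum of the $c_j(p)$ over the pairs of $m$ is $\ell(m)/\rho$ in the first
case and $\rho f(m)$ in the other two. Let $\xi_j$ be the largest root of
$c_j(t)=\log t$, and put $\xi=\xi_1$, $L=\log\xi$. The sequence $(\xi_j)$ is
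nonincreasing, and $\xi_2\ll\sqrt\xi$. We have $\rho=\xi/L$ for $\ell$, and
$\rho\sim\xi L$ for $\vfi$ and $\sigma$. The difference $\log p-c_j(p)$ has the
sign of $\xi_j-p$ for $\ell$, and the opposite sign for $\vfi$ and $\sigma$.

\begin{definition}
An integer $N$ is a superchampion with parameter $\rho$ if it contains every
pair $(p,j)$ with $p<\xi_j$ and no pair with $p>\xi_j$. Given such an $N$,
the benefit of $m$ is
\[
\ben(m)=\sum b_j(p),\qquad b_j(p)=|\log p-c_j(p)|,
\]
where the sum is over the pairs belonging to exactly one of $m$ and $N$.
\end{definition}

From the signs just described,
\begin{align}
\ben(m)&=\big(\ell(m)-\ell(N)\big)/\rho-\log(m/N)&&\text{for }\ell,
\label{benl}\\
\ben(m)&=\log(m/N)-\rho\big(f(m)-f(N)\big)&&\text{for }\vfi\text{ and }\sigma.
\label{benf}
\end{align}
The product of the distinct prime factors of $N$ is one of the numbers $N_k$.
Letting $\rho$ grow and adding the pairs one at a time, we get an increasing
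sequence of superchampions. Two consecutive terms have a common parameter, and
their quotient is a prime not exceeding $\xi$. For $\ell$ these are the
$\ell$-superchampion numbers of \cite[Section 3.1]{DN}, and for $\sigma$ they
are colossally abundant numbers.

\begin{lem}\label{lemben}
For $\vfi$ and $\sigma$, the following properties hold.
\begin{enumerate}[label=(\roman*)]
\item $b_1(p)\asymp L|p-\xi|/\xi$ if $|p-\xi|\le\xi/2$, and $b_1(p)\gg L$
otherwise.
\item If $\ben(m)\le L$, then $m$ and $N$ differ in $O(\xi^{1/4}L)$ pairs of
level at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $c_j$ is nonincreasing,
\begin{equation}\label{bj}
b_j(p)=|\log(p/\xi_j)|+|c_j(\xi_j)-c_j(p)| .
\end{equation}
Together with \eqref{wba} and $\rho\sim\xi L$, this gives (i).

In (ii), at most $\xi^{1/4}L$ of the pairs have $b_j(p)>\xi^{-1/4}$. If
$j\ge2$ and $b_j(p)\le\xi^{-1/4}$, then $1/2\le c_j(p)\le\rho2^{-j}$, so that
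$j\ll L$. For each such $j$, \eqref{bj} confines $p$ to an interval of length
$O(\xi_2\xi^{-1/4})=O(\xi^{1/4})$.
\end{proof}

\subsection{Adjustment of the small primes}

The logarithms of consecutive superchampions may be $L$ apart. The next result
fills this gap with integers of very small benefit.

\begin{prop}\label{propcoarse}
Let $N$ be a superchampion for $\ell$ or for $\sigma$, and let
$0\le\tau\le L$. There is an integer $A$, with the same prime factors as $N$
and not divisible by the square of any prime $p>\xi_2$, such that
\[
L^{-1/2}\le\tau-\log(A/N)\le3L^{-1/2}\qquad\text{and}\qquad
\ben(A)\ll L^{-2}.
\]
\end{prop}

\begin{proof}
Let $j=\lfloor\sqrt L\rfloor$. For $j-1\le i\le j+2$, put $u_i=i\log\xi_i$.
For $t\ge2$,
\begin{equation}\label{ci}
c_i(t)=(t^i/\rho)^{\pm1}\big(1+O(1/t)\big),
\end{equation}
with the upper sign for $\ell$ and the lower sign for $\sigma$. Comparing
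$c_i(t)$ with $\log t$ at $t^i=\rho L^2$ and at $t^i=\rho L^{-2}$, we find
$u_i=L+O(\log L)$. Hence $\log\xi_i\sim\sqrt L$, and $\xi_i/\xi_{i+1}\to e$ for
$i\le j+1$. The equation $c_i(\xi_i)=u_i/i$ now reads
\[
\pm(u_i-\log\rho)=\log u_i-\log i+O(1/\xi_i).
\]
Subtracting the equations for $i=j+1$ and $i=j$, we see that
$\gamma=u_{j+1}-u_j$ satisfies
\[
|\gamma|\sim\log(1+1/j)\sim L^{-1/2}.
\]
Choose an integer $a$ with $|a\gamma-\tau+2L^{-1/2}|\le|\gamma|/2$. Then
$a\ll L^{3/2}$.

Let $i=j$ or $j+1$. By the prime number theorem with its classical error term,
each of the intervals $(\xi_i(1-L^{-5}),\xi_i)$ and $(\xi_i,\xi_i(1+L^{-5}))$
contains more than $L^3$ primes. The primes of the first interval have exponent
$i$ in $N$, and those of the second have exponent $i-1$. By \eqref{ci}, all of
them satisfy
\begin{equation}\label{near}
\log p=u_i/i+O(L^{-5}),\qquad b_i(p)\ll L^{-4}.
\end{equation}
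If $a\ge0$, we multiply $N$ by $a(j+1)$ such primes above $\xi_{j+1}$ and
divide it by $aj$ such primes below $\xi_j$. If $a<0$, we divide $N$ by
$|a|(j+1)$ such primes below $\xi_{j+1}$ and multiply it by $|a|j$ such primes
above $\xi_j$. Call the result $A$. It differs from $N$ in $O(L^2)$ pairs, so
\eqref{near} gives $\log(A/N)=a\gamma+O(L^{-3})$ and $\ben(A)\ll L^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thmphi}}\label{parphi}

Let $n$ be sparsely totient and written as in \eqref{fact}. Let $x=p_k$, and
define $s$ and $\Lambda$ by \eqref{sLambda}. Here $f(m)=\sum_{p\mid m}w(p)$, so
that
\[
n=dN_ke^s\qquad\text{and}\qquad f(n)=f(N_k)-\Lambda .
\]

\subsection{The size of $x$}

Define $j\ge k$ by $N_j\le n<N_{j+1}$, and let $m$ be the least multiple of
$N_{j-1}$ exceeding $n$. Then $0<\log(m/n)\le1/p_j<w(p_{j-1})$. From
\eqref{champ},
\[
f(N_k)\ge f(n)>f(N_{j-1})-w(p_{j-1})=f(N_{j-2}),
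\]
so that $k\ge j-1$. Therefore
\begin{equation}\label{Nk2}
N_k\le n<N_{k+2}\qquad\text{and}\qquad
\log n=\theta(x)+O(\log x)=x+O(R(x)).
\end{equation}
In particular, $R(x)\asymp R(\log n)$.

\subsection{Proof of (i), (ii) and (iii)}

If $s\le\eta$, then $q_k\le xe^\eta$, and the three points follow from
\eqref{Nk2} and Proposition \ref{propconc} (ii). Suppose that $s>\eta$. Put
\[
d'=\lfloor de^{s-\eta}\rfloor\ge d,\qquad s'=s-\log(d'/d).
\]
Then $n=d'N_ke^{s'}$, $\eta\le s'\le s$, and
\begin{equation}\label{sprime}
s'\le\eta+\log(1+1/d')\le\eta+\log(1+1/d)\le1 .
\end{equation}
Let $r$ be given by Proposition \ref{propfine} with $s'$ in place of $s$, and
let $m=d'r$. We have $0<\log(m/n)<2x^{-2}$. Since $r$ divides $m$, we also have
$f(m)\ge f(r)$. Hence \eqref{champ} gives $f(n)>f(r)-2x^{-2}$, and
\eqref{cost} gives
\begin{equation}\label{main}
(x+1)\Lambda\le(1+O(\eta))(1-e^{-s'}).
\end{equation}
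By Proposition \ref{propconc} (i), it follows that $e^{-s}\ge e^{-s'}-O(\eta)$.
With \eqref{sprime}, this yields
\[
s\le\log(1+1/d)+O(\eta)\le1 .
\]
Thus $q_k\le xe^s\le(1+1/d)x+O(R(x))$, which proves (i).

Since $s'\le s$, \eqref{main} implies \eqref{hyp}. Points (ii) and (iii) now
follow from Proposition \ref{propconc} (ii) and \eqref{Nk2}. \qed

\subsection{Proof of (iv)}

By (i) and $P_1(n)\ge p_k\sim\log n$, all the limit points lie in $[1,2]$. For
$1<\lambda<2$, take in \eqref{family} a prime $P\sim\lambda p_k$ and let
$k\to\infty$. This shows that $\lambda$ is a limit point, and the set of limit
points is closed. \qed

\section{Proof of Theorem \ref{thmsigma}}\label{parsigma}

Let $n$ be highly abundant and written as in \eqref{fact}. Let $x=p_k$, and
define $s$ and $\Lambda$ by \eqref{sLambda}. By Section \ref{parsup}, there is a
superchampion $N$ for $\sigma$, with a parameter $\rho$, such that
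$0\le\log(n/N)\le L$. Since $N$ has $O(L)$ levels and $\xi_2\ll\sqrt\xi$, its
pairs of level at least $2$ contribute $O(\sqrt\xi\,L)$ to $\log N$. Hence
\begin{equation}\label{lognxi}
\log n=\xi+O(R(\xi)).
\end{equation}

\subsection{The benefit of $n$}

Let $A$ be given by Proposition \ref{propcoarse} with $\tau=\log(n/N)$. Then
$A=d_0N_{k_0}$, where $x_0=p_{k_0}\sim\xi$ and $d_0$ has no prime factor above
$\xi_2$. The number $s_0=\log(n/A)$ lies between $L^{-1/2}$ and $3L^{-1/2}$.

Apply Proposition \ref{propfine} with $k_0$ and $s_0$, and put $m=d_0r$. Then
$0<\log(n/m)<2x_0^{-2}$. The primes in which $r$ and $N_{k_0}$ differ do not
divide $d_0$, so that $f(A)-f(m)=f(N_{k_0})-f(r)$. From \eqref{champ} and
\eqref{cost},
\[
f(A)-f(n)\le f(N_{k_0})-f(r)+2x_0^{-2}\le2s_0/\xi .
\]
By \eqref{benf} and $\rho\sim\xi L$, we conclude that
\begin{equation}\label{benn}
\ben(n)=\ben(A)+s_0+\rho\big(f(A)-f(n)\big)\ll\sqrt L .
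\end{equation}

\subsection{Proof of (i)}

By \eqref{benn} and Lemma \ref{lemben} (i), every prime dividing exactly one of
$n$ and $N$ is $\xi(1+O(L^{-1/2}))$. Hence
\[
p_k\le P_1(n)\le\xi\big(1+O(L^{-1/2})\big),\qquad
p_{k+1}\ge Q(n)\ge\xi\big(1-O(L^{-1/2})\big).
\]
So $x$ and $P_1(n)$ are both $\xi(1+O(L^{-1/2}))$, and (i) follows from
\eqref{lognxi}. \qed

\subsection{Proof of (ii) and (iii)}

For $p>x/2$ we have $b_2(p)\ge L-O(1)$. By \eqref{benn}, $d$ therefore has no
prime factor above $x/2$. Consequently $f(dN_k)-f(n)=\Lambda$, and
\eqref{benf} gives
\[
\rho\Lambda\le s+\rho\Lambda=\ben(n)-\ben(dN_k)\ll\sqrt L .
\]
By Proposition \ref{propconc} (i), $1-e^{-s}\ll L^{-1/2}$, so that $s\le1$.

Suppose that $s\ge\eta$. Take $r$ from Proposition \ref{propfine} and put
$m=dr$. Then $0<\log(n/m)<2x^{-2}$ and $f(dN_k)-f(m)=f(N_k)-f(r)$. Now
\eqref{champ} and \eqref{cost} give \eqref{hyp}. Thus Proposition
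\ref{propconc} (ii) applies whether or not $s\ge\eta$. It proves (ii), and it
shows that $P_2(n)$ and $Q(n)$ are $x+O(R(x))$.

Finally, $d$ is made of the pairs of $n$ of level at least $2$. By Lemma
\ref{lemben} (ii), $\log d\ll\sqrt\xi\,L+\xi^{1/4}L^2$. Therefore
$\log n=\log d+\theta(x)+s=x+O(R(x))$, which completes the proof of (iii). \qed

\section{Proof of Theorem \ref{thmcount}}\label{parcount}

\subsection{Proof of the upper bound (i)}

Let $n\le X$ be a large champion, written as in \eqref{fact}, and let
$R=R(\log X)$. There are $O(\log X)$ choices for each of $k$ and $q_k$. For
$i<k$, write $q_i=p_{i+\lambda_i}$. Then $0\le\lambda_1\le\dots\le\lambda_{k-1}$
and, by point (ii) of Theorems \ref{thmphi} and \ref{thmsigma},
\[
\sum_{i<k}\lambda_i\le\sum_{i<k}(q_i-p_i)\ll R .
\]
An integer $l$ has at most $\exp(\pi\sqrt{2l/3})$ partitions. Hence there are
$\exp(O(\sqrt R))$ choices for $q_1,\dots,q_{k-1}$.

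It remains to count the values of $d$. For $\vfi$, \eqref{Nk2} gives
$d\ll\log^2X$. For $\sigma$, there are $O(\log X)$ choices for the superchampion
$N$ of Section \ref{parsigma}. By \eqref{benn} and Lemma \ref{lemben} (ii), $d$
is then determined by $O(\xi^{1/4}L)$ pairs $(p,j)$ with $p,j\ll\log X$. Since
$\xi\ll\log X$, this leaves
$\exp\big(O((\log X)^{1/4}(\log\log X)^2)\big)\le\exp(O(\sqrt R))$ choices. \qed

\subsection{Proof of the lower bound (ii)}

We construct many integers near one superchampion and attach a champion to each
of them. Power sums will show that these champions are distinct. In this
subsection,
\[
x=\frac{\log X}4,\qquad L=\log x,\qquad
M=\Big\lfloor\frac L{50\log L}\Big\rfloor,\qquad\kappa=\frac2{M^2}.
\]
We shall have $\xi\asymp x$, so Lemma \ref{lemben} (i) holds with this $L$.

\medskip\noindent{\bf Choice of the primes.}
For $0\le i<I=\lfloor(\log L)/(2\kappa)\rfloor$, let
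\[
U_i=\big(L^4e^{2i\kappa},\,L^4e^{(2i+1)\kappa}\big]\subset[0,L^5].
\]
These intervals have length at least $L^2$, and $I\asymp L^2/\log L$. We sum
the estimate of Lemma \ref{lemsieve} over $i$. It follows that, for $\gg x$
integers $y\in[x,2x]$, at least a fixed positive proportion of the intervals
$y+U_i$ contain a prime.

For each such $y$, choose a set $W$ of $2\nu$ primes lying in distinct intervals
$y+U_i$, with $\nu\asymp L^2/\log L$. Choose a non-integer $\xi$ with exactly
$\nu$ elements of $W$ below it. Let $N$ be a superchampion with parameter
$\rho=(\log\xi)/w(\xi)$. We can take $y$ so that, in addition,
\begin{equation}\label{generic}
b_j(p)>L^8/x\qquad\text{for all }p\text{ and all }j\ge2 .
\end{equation}
For $\vfi$ this always holds, since $b_j(p)=\log p$. For $\sigma$, a pair
violating \eqref{generic} has $c_j(p)/\log p=1+O(L^8/x)$. This implies
$p^j\ll\rho\ll xL$, so only $O(\sqrt{xL})$ pairs are concerned. Moreover
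$c_j(p)$ is proportional to $\rho$, and $d(\log\rho)/d\xi\asymp1/x$. So each
such pair confines $\xi$, and hence $y$, to an interval of length $O(L^8)$. Only
$o(x)$ values of $y$ are excluded.

\medskip\noindent{\bf Construction of the champions.}
For a subset $V\subset W$ with $\nu$ elements, put
\[
m=m_V=N\prod_{p\in V}p\ \Big/\prod_{p\in W,\ p<\xi}p .
\]
By Lemma \ref{lemben} (i), $\ben(m)\ll\nu L^6/x$, so that $\ben(m)\le L^8/x$.
For $\vfi$, let $n=n_V$ be the largest integer with $\vfi(n)\le\vfi(m)$. For
$\sigma$, let it be the least integer with $\sigma(n)\ge\sigma(m)$. Then $n$ is a
champion, and
\begin{equation}\label{signs}
\vep\log\frac nm\ \ge\ 0\ \ge\ \vep\log\frac{F(n)}{F(m)} .
\end{equation}
This implies $f(n)-f(m)\ge|\log(n/m)|$. From \eqref{benf},
\[
\ben(m)-\ben(n)\ge(\rho-1)\,|\log(n/m)| .
\]
Therefore $\ben(n)\le L^8/x$ and $\log(n/m)=o(1)$. In particular
$\log n\sim\log N\sim\xi$, so that $n\le X$.

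\medskip\noindent{\bf Equality of the power sums.}
By \eqref{generic}, $n$ and $N$ differ only in pairs of level $1$. By Lemma
\ref{lemben} (i), the primes concerned satisfy $|p-\xi|\ll L^7$. Hence
$n/m=\prod_{p\in Z}p^{e_p}$, where $e_p=\pm1$ and $Z$ is a set of primes within
$O(L^7)$ of $y$. These primes have exponent $0$ or $1$ in both $m$ and $n$. With
$D=L^{15}$, we have $\sum_{p\in Z}|p-y|\le D$. So the integers
\[
S_l=\sum_{p\in Z}e_p(p-y)^l
\]
satisfy $|S_l|\le D^l$ for $l\ge1$. For $z\ge y-1$, set
\[
G(z)=\sum_{p\in Z}e_p\log(z+p-y)
=S_0\log z+\sum_{l\ge1}\frac{(-1)^{l-1}S_l}{l\,z^l}.
\]
Then $G(y)=\log(n/m)$ and $G(y-\vep)=\log(F(n)/F(m))$. Since $G(y)=o(1)$, we
have $S_0=0$.

Suppose that $S_l\ne0$ for some $l\le2M$, and take $l$ minimal. We have
$D^{l+1}\le x^{3/5+o(1)}$. So the terms of index greater than $l$ have a sum of
absolute value at most
\[
\frac{2D^{l+1}}{l\,z^{l+1}}<\frac1{l\,z^l}\le\frac{|S_l|}{l\,z^l}.
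\]
Thus $G(y)$ and $G(y-\vep)$ are nonzero and have the same sign, which
contradicts \eqref{signs}. Hence $S_1=\dots=S_{2M}=0$.

\medskip\noindent{\bf Conclusion.}
If $n_V=n_{V'}$, the last result, applied to $V$ and to $V'$, gives
\[
\sum_{p\in V}(p-y)^l=\sum_{p\in V'}(p-y)^l\qquad(1\le l\le2M).
\]
The ratio of two consecutive numbers $p-y$, $p\in W$, is at least $e^\kappa$. By
Lemma \ref{lempower}, $V=V'$. Therefore $C(X)\ge\binom{2\nu}\nu\ge2^\nu$, and
$\nu\gg(\log\log X)^2/\log\log\log X$. \qed

\section{Proof of Theorem \ref{thmg}}\label{parg}

Let $\rho$ be the common parameter of $N'$ and $N''$, let $\xi$ and $L=\log\xi$
be as in Section \ref{parsup}, and take $N=N'$. Since $\ben(N'')=0$,
\eqref{benl} gives $n''-n'=\rho\log(N''/N')$. Hence
\[
\tau:=\frac{n-n'}\rho=\frac{n-n'}{n''-n'}\,\log\frac{N''}{N'}
\]
lies in $[0,L]$. From $\ben(g(n))\ge0$ and $\ell(g(n))\le n$, we get
$\log(g(n)/N')\le\tau$.

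The integer $A$ of Proposition \ref{propcoarse} satisfies
\[
\frac{\ell(A)-n'}\rho=\log\frac A{N'}+\ben(A)\le\tau-L^{-1/2}+O(L^{-2})\le\tau .
\]
So $\ell(A)\le n$, and $\log(g(n)/N')\ge\log(A/N')\ge\tau-3L^{-1/2}$. Finally,
no prime power dividing $N''$ exceeds $\xi$ (cf.\ \cite[Section 3.2]{DN}). Thus
$n<n''\le\xi^2$ and $L\ge\frac12\log n$, which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AE} L. Alaoglu and P. Erd\H os, On highly composite and similar
numbers, \emph{Trans. Amer. Math. Soc.} 56 (1944), 448--469.

\bibitem{BH} R. C. Baker and G. Harman, Sparsely totient numbers,
\emph{Ann. Fac. Sci. Toulouse Math.} (6) 5 (1996), 183--190.

\bibitem{Ban} W. D. Banks, The Alp\"oge--Claude proof of the Riemann
hypothesis, arXiv:2612.09198.

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, Littlewood-type problems
on $[0,1]$, \emph{Proc. London Math. Soc.} 79 (1999), 22--46.

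\bibitem{DEP} M. K. Das, P. Eyyunni and B. R. Patil, Combinatorial properties
of sparsely totient numbers, arXiv:1907.09923.

\bibitem{DN12} M. Del\'eglise and J.-L. Nicolas, Le plus grand facteur premier
de la fonction de Landau, \emph{Ramanujan J.} 27 (2012), 109--145.

\bibitem{DN} M. Del\'eglise and J.-L. Nicolas, The Landau function and the
Riemann hypothesis, arXiv:1907.07664.

\bibitem{DNZ} M. Del\'eglise, J.-L. Nicolas and P. Zimmermann, Landau's function
for one million billions, \emph{J. Th\'eor. Nombres Bordeaux} 20 (2008),
625--671.

\bibitem{Har} G. Harman, On sparsely totient numbers, \emph{Glasgow Math. J.}
33 (1991), 349--358.

\bibitem{MS} D. W. Masser and P. Shiu, On sparsely totient numbers,
\emph{Pacific J. Math.} 121 (1986), 407--426.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
Theory I. Classical Theory}, Cambridge University Press, 2007.

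\bibitem{Nic68} J.-L. Nicolas, Sur l'ordre maximum d'un \'el\'ement dans le
groupe $S_n$ des permutations, \emph{Acta Arith.} 14 (1968), 315--332.

\bibitem{Nic69} J.-L. Nicolas, Ordre maximal d'un \'el\'ement du groupe $S_n$ des
permutations et ``highly composite numbers'', \emph{Bull. Soc. Math. France} 97
(1969), 129--191.

\bibitem{Nic70} J.-L. Nicolas, Ordre maximal d'un \'el\'ement d'un groupe de
permutations, \emph{C. R. Acad. Sci. Paris} 270 (1970), 1473--1476.

\bibitem{Nic83} J.-L. Nicolas, Petites valeurs de la fonction d'Euler,
\emph{J. Number Theory} 17 (1983), 375--388.

\bibitem{Rob} G. Robin, Grandes valeurs de la fonction somme des diviseurs et
hypoth\`ese de Riemann, \emph{J. Math. Pures Appl.} 63 (1984), 187--213.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}
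\end{document}
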